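\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage{thm-restate}
\declaretheorem[numberwithin=section]{theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\DeclareMathOperator\csp{CSP}
\DeclareMathOperator\graph{Gr}
\DeclareMathOperator\Sol{Sol}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\rel}[1]{\mathscr{#1}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Bounded Width over Finite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite structures, with both relations and operations in their signature, have a constraint satisfaction problem of bounded width. The criterion is decidable. It asks for 4-ary homomorphisms satisfying fixed identities on the blocks of certain congruences of substructures, and for relational structures it reduces to the theorem of Barto and Kozik.

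The proof rests on a normal form for polynomials on the blocks of a supernilpotent congruence of an arbitrary finite algebra, and on a lower bound for a pebble game with low-degree queries modulo several primes. As a consequence, all expansions of a finite algebra have bounded width if and only if no subalgebra has a nontrivial abelian congruence.

We also show that the width hierarchy does not collapse to any level. This answers the three questions on width posed by Barto, DeMeo, and Mottet.
\end{abstract}

\maketitle

\section{Introduction}

For a finite structure $\rel A$, the constraint satisfaction problem $\csp(\rel A)$ asks whether a given finite structure $\rel X$ has a homomorphism to $\rel A$. The basic algorithmic idea for such problems is local consistency: one keeps track of partial solutions on $k$ elements and discards those that cannot be extended. If this procedure decides every instance for some fixed $k$, then $\rel A$ has \emph{bounded width}.

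For relational signatures this property is well understood. Barto and Kozik~\cite{BK}, confirming conjectures of Feder and Vardi~\cite{FV} and of Larose and Z\'adori~\cite{LZ}, characterized it by identities satisfied by polymorphisms. Barto~\cite{Barto} then showed that bounded width always implies relational width $(2,3)$.

Signatures with function symbols were considered by Feder, Madelaine, and Stewart~\cite{FMS} and, systematically, by Barto, DeMeo, and Mottet~\cite{BDM}. The latter paper exhibits structures of bounded width that do not have relational width $(2,3)$, and it ends with three questions. Is there an algebraic characterization of bounded width for general finite structures? Does bounded width imply width $(2,l)$ for some $l$? Does a single pair $(k,l)$ suffice for all structures of bounded relational width? Barto and Mottet~\cite{BM} later determined the algebras all of whose expansions have a tractable CSP, but to our knowledge these three questions have remained open.

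We answer the first question positively and the other two negatively.

\subsection{Motivation}

Operations change what local consistency can do. An instance is closed under its operations, so one of its elements can stand for an arbitrarily long term. When addition modulo $2$ is present, a partial solution on $k$ elements assigns values to $k$ linear forms, and local consistency performs Gaussian elimination. When a semilattice operation is present, it can search through all homomorphisms of the algebraic reduct.

Thus $\rel A$ can have bounded width although the relational structure $\graph(\rel A)$, in which operations are replaced by their graphs, has an NP-complete CSP. A characterization has to say how much of this additional power a given algebra provides. It also requires lower bounds against reasoning with polynomials modulo several primes at once.

\subsection{An Algebraic Criterion}

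Two kinds of congruences govern the answer. A congruence has \emph{bounded arity} if the polynomials of the algebra, restricted to products of its blocks, depend on a bounded number of variables. \emph{Supernilpotent} congruences form a larger class, defined by Bulatov's higher term condition~\cite{Bulatov,AM}; it includes the abelian congruences. We write $\rel B^4[\beta]$ for the substructure of $\rel B^4$ formed by the tuples whose entries lie in one block of $\beta$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
A finite structure $\rel A$ of finite signature has bounded width if, and only if, the following hold for every substructure $\rel B$ of $\rel A$ and every congruence $\beta$ of $\rel B$.
\begin{enumerate}
\item If $\beta$ is supernilpotent, then there is a homomorphism $s\colon\rel B^4[\beta]\to\rel A$ that satisfies, on every block,
\[ s(x,y,z,x)=s(y,x,y,z).\tag{S}\]
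\item If $\beta$ has bounded arity, then there is a homomorphism $w\colon\rel B^4[\beta]\to\rel A$ that satisfies, on every block,
\[\begin{aligned}
w(y,x,x,x)&=w(x,y,x,x)=w(x,x,y,x)=w(x,x,x,y)\\
&=w(x,x,y,y)=w(x,y,x,y)=w(x,y,y,x).
\end{aligned}\tag{W}\]
\end{enumerate}
Moreover, it is decidable whether $\rel A$ has bounded width.
\end{restatable}

In the absence of operations the full congruence has bounded arity, and the statement becomes the relational theorem, which we use as a black box. In general, the proof divides an algebra into three layers. Modulo the largest supernilpotent congruence, local consistency finds the values of all elements, whatever the relations are. Between this congruence and the largest congruence of bounded arity, it solves linear equations. Below the latter, the operations are of no help.

\subsection{Supernilpotent Congruences}

Our main algebraic tool describes supernilpotence in arbitrary finite algebras. Say that a congruence has \emph{low degree} if, on every product of its blocks, every polynomial is determined by boundedly many functions of bounded degree with values in prime fields of bounded size (Definition~\ref{def:low}).

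\begin{restatable}{theorem}{radicalthm}\label{thm:radical}
A congruence of a finite algebra of finite signature is supernilpotent if, and only if, it has low degree. The algebra has a largest supernilpotent congruence and a largest congruence of bounded arity, and both can be computed.
\end{restatable}

For groups, the link between nilpotence and low degree goes back to Barrington, Straubing, and Th\'erien~\cite{BST}. Supernilpotence has been characterized for finite Mal'cev algebras by Kearnes~\cite{Kearnes} and Aichinger and Mudrinski~\cite{AM}, and for congruences in varieties omitting type 1 by Mayr and Szendrei~\cite{MS}. Without such assumptions, Kearnes and Szendrei~\cite{KS} proved that supernilpotent congruences of finite algebras are nilpotent, and Kearnes and Kiss~\cite{KK} described the finite algebras whose terms have bounded essential arity. We take the method of twin polynomials from~\cite{Kearnes,KK,KS}.

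\subsection{Expansions and Boolean Structures}

By~\cite{BM}, if $\mathrm P\neq\mathrm{NP}$, then all expansions of a finite algebra have a tractable CSP exactly when no subalgebra has a nontrivial \emph{strongly} abelian congruence. The counterpart for width is unconditional.

\begin{restatable}{theorem}{inherentthm}\label{thm:inherent}
All finite-signature expansions of a finite algebra $\alg A$ of finite signature have bounded width if, and only if, no subalgebra of $\alg A$ has a nontrivial abelian congruence.
\end{restatable}

Theorem~\ref{thm:boolean} spells out the two-element case. It shows that $(\{0,1\};+)$ expanded by the 1-in-3 relation does not have bounded width. This corrects a remark in the introduction of the 2020 preprint of~\cite{BDM}, according to which a Boolean operation of essential arity at least two always ensures bounded width.

\subsection{The Width Hierarchy}

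The number of pebbles supplied by Theorem~\ref{thm:main} depends on the structure, and this cannot be avoided, even in a fixed signature.

\begin{restatable}{theorem}{hierarchythm}\label{thm:hierarchy}
For every $k\geq1$ there is a semilattice with $k+2$ elements, expanded by three relations of arity at most $4$, that has bounded width but has neither width $(k,l)$ nor relational width $(k,l)$ for any $l\geq k$.
\end{restatable}

\section{Basic definitions}

\subsection{Structures and Algebras}

All structures are finite and nonempty, and all signatures are finite. We use script letters for structures, bold letters for their algebraic reducts, and plain letters for their domains. A substructure is closed under the operations and carries the induced relations. A \emph{polynomial} of an algebra is an operation defined by a term in which elements of the algebra may occur as constants.

\subsection{Congruences}

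Let $\beta$ be a congruence of $\rel B$. A \emph{$\beta$-box} is a product $D_1\times\dots\times D_n$ of $\beta$-blocks. So $\beta$ has bounded arity if there is a $c$ such that every polynomial depends, on every $\beta$-box, on at most $c$ variables.

\begin{definition}[Supernilpotence]
The congruence $\beta$ is \emph{supernilpotent} if the following holds for some $n\geq2$. For every polynomial $t$ and all coordinatewise $\beta$-related pairs of tuples $\mbf a_i,\mbf b_i$ ($i\leq n$), the equality
\[t(\mbf z_1,\dots,\mbf z_{n-1},\mbf a_n)=t(\mbf z_1,\dots,\mbf z_{n-1},\mbf b_n)\]
holds for the choice $\mbf z_i=\mbf b_i$ ($i<n$) whenever it holds for the other $2^{n-1}-1$ choices $\mbf z_i\in\{\mbf a_i,\mbf b_i\}$. If one can take $n=2$, then $\beta$ is \emph{abelian}.
\end{definition}

For a finite set $\Omega$, let $\rel B^\Omega[\beta]$ be the substructure of $\rel B^\Omega$ formed by the tuples whose entries lie in one block. We identify the elements of $B$ with the constant tuples. A \emph{$\beta$-polymorphism} is a homomorphism $\rel B^n[\beta]\to\rel B$ that is idempotent and preserves every block. The $\beta$-polymorphisms are closed under composition, and they commute with polynomials on boxes.

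\subsection{Strategies}

\begin{definition}[Strategy]
A \emph{$k$-strategy} from $\rel X$ to $\rel A$ is a nonempty set $H$ of partial homomorphisms from $\graph(\rel X)$ to $\graph(\rel A)$, called \emph{positions}, each defined on at most $k$ elements. It must be closed under restrictions, and every position on fewer than $k$ elements must extend in $H$ to any further element. The structure $\rel A$ has \emph{bounded width} if, for some $k$, the existence of a $k$-strategy from $\rel X$ to $\rel A$ implies $\rel X\to\rel A$.
\end{definition}

As the signature is finite, this agrees with both bounded width and bounded relational width in the sense of~\cite{BDM}.

We do not count pebbles. Saying that a \emph{large} strategy yields a large strategy means that for every $k$ there is a $K$ such that a $K$-strategy yields a $k$-strategy. Here $K$ may depend on the target, but never on $\rel X$. In proofs we freely extend positions to boundedly many further elements.

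An element $a$ is a \emph{value} of $x$ in $H$ if $\{x\mapsto a\}\in H$. We call $H$ \emph{$\beta$-confined} if any two values of the same element are $\beta$-related. A strategy to $\rel B$ is \emph{pointed} if for every $b\in B$ there is an element $\hat b\in X$ whose only value is $b$. In that case, given a polynomial $t$ of $\alg B$, we choose a term for it and replace each constant $b$ by $\hat b$, obtaining a polynomial $\hat t$ of $\alg X$.

If $\pi$ is a position of a $K$-strategy $H$, then
\[H_\pi=\{\sigma\mid |\sigma|\leq K-|\pi|,\ \sigma\cup\pi\in H\}\]
is a $(K-|\pi|)$-strategy. We write $x\equiv_Hy$ if every position defined on $x$ and $y$ gives them the same value.

\begin{lemma}\label{lem:basic}
Let $H$ be a large strategy from $\rel X$ to $\rel A$.
\begin{enumerate}
\item The relation $\equiv_H$ is a congruence, and there is a large strategy from $\rel X/{\equiv_H}$ to $\rel A$.
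\item For some position $\pi$ with $|\pi|\leq|A|$, the strategy $H_\pi$ is a pointed strategy to a substructure of $\rel A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For transitivity, extend a position on $x,z$ to the intermediate element. For compatibility, extend a position on $f(\mbf x),f(\mbf y)$ to $\mbf x,\mbf y$. Positions defined on a fixed set of representatives give a strategy on the quotient, because each tuple in a relation of the graph of the quotient is the image of a tuple to which they can be extended.

(2) Take an injective position $\pi$ of maximum size, with image $B$. By maximality, all values in $H_\pi$ lie in $B$. The elements $\hat b=\pi^{-1}(b)$ witness pointedness. Since $f(b_1,\dots,b_r)$ is the value of $f(\hat b_1,\dots,\hat b_r)$, the set $B$ is closed under the operations.
\end{proof}

\subsection{Identities}

We use the following known results.

\begin{theorem}\label{thm:known}
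\leavevmode
\begin{enumerate}
\item \textup{\cite{Siggers,KMM}} If the term operations of a finite idempotent algebra satisfy a finite system of identities that cannot be satisfied by projections on a two-element set, then the algebra has a term operation satisfying \textup{(S)}.
\item \textup{\cite{BK,LZ,JMMM}} A finite relational structure containing all singleton unary relations has bounded width if, and only if, it has a polymorphism satisfying \textup{(W)}.
\item \textup{\cite{HM,BKS}} A finite abelian algebra with an idempotent term operation satisfying \textup{(S)} has a term operation $m$ with $m(x,y,y)=m(y,y,x)=x$.
\end{enumerate}
\end{theorem}

\section{Supernilpotent congruences}

This section proves Theorem~\ref{thm:radical}. In it, ``bounded'' means bounded in terms of the algebra.

\subsection{Functions of low degree}

A function from a finite product of sets to a vector space has \emph{degree at most $d$} if it is a sum of functions each depending on at most $d$ coordinates. Only the zero function has degree at most $-1$. We identify $\{0,1\}^N$ with the set of subsets of $[N]$.

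\begin{definition}[Low degree]\label{def:low}
A congruence $\beta$ has \emph{low degree} if there are integers $c,d$ and a finite set $\Pi$ of primes with the following property. On every $\beta$-box, the value of every polynomial is determined by the values of at most $c$ functions of degree at most $d$, each mapping the box to some $\F_p$ with $p\in\Pi$.
\end{definition}

A congruence of bounded arity has low degree, since a variable is determined by boundedly many indicator functions of degree $1$. The next lemma is a standard use of Ramsey's theorem.

\begin{lemma}\label{lem:ramsey}
Fix $d,m$ and finite fields $\K_1,\dots,\K_c$ of characteristics $p_1,\dots,p_c$. If $N$ is large enough and $f_i\colon\{0,1\}^N\to\K_i$ have degree at most $d$, then there is an $m$-element set $J\subseteq[N]$ such that, for $I\subseteq J$, the value $f_i(I)$ depends only on $|I|$ modulo $p_i^d$. In particular, for large $N$, some nonempty $I$ satisfies $f_i(I)=f_i(\emptyset)$ for all $i$.
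\end{lemma}
\begin{proof}
Write $f_i(I)=\sum_{S\subseteq I,\,|S|\leq d}c_{i,S}$. By Ramsey's theorem, $J$ can be chosen so that $c_{i,S}$ depends only on $i$ and $|S|$ for $S\subseteq J$. Then $f_i(I)$ is a linear combination of the numbers $\binom{|I|}{j}$ with $j\leq d$. Modulo $p_i$, these have period $p_i^d$.
\end{proof}

\subsection{Twins}

The \emph{derived algebra} $\alg C'$ of an algebra $\alg C$ consists of the unary polynomials of $\alg C$. Its operations are those of $\alg C$, applied pointwise, together with composition, which we write as a product. We identify $C$ with the set of constant maps, so that $C\subseteq C'\subseteq C''$. Polynomials of $\alg C$ extend pointwise to polynomials of $\alg C'$. Conversely, induction on terms shows:
\begin{equation}\label{eq:eval}
\text{if $W$ is a polynomial of $\alg C'$, then $(u,\mbf x)\mapsto W(\mbf x)(u)$ is a polynomial of $\alg C$.}
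\end{equation}

For a congruence $\beta$ of $\alg C$, let $\beta'$ be the congruence of $\alg C'$ generated by $\beta$. We call $\beta'$-related polynomials \emph{twins}. The relation $\beta'$ is the transitive closure of the set of pairs $(t(\cdot,a),t(\cdot,b))$, where $t$ is a binary polynomial and $(a,b)\in\beta$. Indeed, these pairs belong to $\beta'$, and they are preserved by the basic translations of $\alg C'$. In particular, twins send $\beta$-related elements to $\beta$-related elements.

Let $f^\omega=f^{|C|!}$ be the idempotent power of $f\in C'$, and call $|f^\omega(C)|$ the \emph{rank} of $f$. A pair $(a,b)$ is \emph{stable} in $\alg C$ if $t(\cdot,a)$ and $t(\cdot,b)$ have equal rank for every binary polynomial $t$. The stable pairs form a congruence, since they form an equivalence relation preserved by unary polynomials. A congruence is \emph{stable} if all its pairs are, that is, if twins have equal rank.

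\begin{lemma}\label{lem:unstable}
Let $(a,b)$ be unstable in $\alg C$. After possibly exchanging $a$ and $b$, there are an idempotent $e\in C'$ and a binary polynomial $\eta$ such that every $\eta(\cdot,x)$ is an idempotent in $eC'e$ and $\eta(\cdot,a)=e\neq\eta(\cdot,b)$. Moreover, $(a,b)$ is unstable in $\alg C'$.
\end{lemma}
\begin{proof}
Suppose that $t(\cdot,a)$ has larger rank than $t(\cdot,b)$. Put $e=t(\cdot,a)^\omega$ and $\eta(\cdot,x)=(e\,t(\cdot,x)^\omega e)^\omega$. Then $e_1=\eta(\cdot,b)$ has smaller rank than $e$. The pointwise extension of $\eta$ gives the idempotent maps $f\mapsto ef$ and $f\mapsto e_1f$ on $C'$, with images $eC'\supsetneq e_1C'$.
\end{proof}

\begin{definition}[Radical]
Let $\rho(\alg B)$ be the congruence of $\alg B$ consisting of the pairs that are stable in $\alg B''$.
\end{definition}

If $\beta\subseteq\rho(\alg B)$, then $\beta''$ is stable in $\alg B''$. By Lemma~\ref{lem:unstable}, $\beta'$ is then stable in $\alg B'$, and $\beta$ is stable in $\alg B$.

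An $n$-ary polynomial is a \emph{spike} on $(a,b)$ if it is constant on $\{a,b\}^n\setminus\{(a,\dots,a)\}$ and has a different value at $(a,\dots,a)$. Such configurations are the higher snags of~\cite{KS}.

\begin{lemma}\label{lem:spike}
If $(a,b)\in B^2\setminus\rho(\alg B)$, then $\alg B$ has spikes of all arities on $(a,b)$ or on $(b,a)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:unstable} to $\alg B''$, put $e_1=\eta(\cdot,b)$, and choose $w\in B''$ with $e(w)\neq e_1(w)$. Then $W(\mbf x)=\eta(\cdot,x_1)\cdots\eta(\cdot,x_n)(w)$ is a spike in $\alg B''$, with values $e(w)$ and $e_1(w)$. Choose $f\in B'$ and $u\in B$ with $e(w)(f)(u)\neq e_1(w)(f)(u)$. By two applications of~\eqref{eq:eval}, the spike $\mbf x\mapsto W(\mbf x)(f)(u)$ is a polynomial of $\alg B$.
\end{proof}

Now let $\beta$ be a stable congruence of $\alg C$, and let $e\in C'$ be idempotent. The units of the monoid $eC'e$ are its elements of rank $|e(C)|$. The twins of $e$ in $eC'e$ therefore form a normal subgroup $G_e$ of the group of units, which we call a \emph{twin group}. Two twins in $eC'e$ are either both non-units, or they lie in the same coset of $G_e$.

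\begin{lemma}\label{lem:trap}
Let $\beta$ be stable, let $f,g$ be twins, and let $Y_0\subseteq Y\subseteq C$ be invariant under both. If $g(Y)\subseteq Y_0$, then $f^\omega(Y)\subseteq Y_0$.
\end{lemma}
\begin{proof}
We have $f^\omega g^\omega f^\omega\in G_{f^\omega}$, so $f^\omega=(f^\omega g^\omega f^\omega)^\omega$.
\end{proof}

A \emph{twin map} is a map from a $\beta$-box to a twin group that has the form $\mbf x\mapsto t(\cdot,\mbf x)$ for a polynomial $t$. If $t(\cdot,\mbf a)$ is a twin of $e$ for one point $\mbf a$ of a box, then $\mbf x\mapsto e\,t(\cdot,\mbf x)\,e$ is a twin map on that box. Twin maps into $G_e$ are closed under pointwise products and inverses, and under substituting polynomials for variables.

Every twin group is the image of a single twin map (compare~\cite{Kearnes}). Indeed, by the description of $\beta'$, the group $G_e$ is generated by the values of the twin maps $x\mapsto(e\,t(\cdot,a)\,e)^{-1}e\,t(\cdot,x)\,e$. Each of these attains the value $e$, so a long enough product of them in separate variables is onto.

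Let $\kappa(\beta)$ consist of the pairs $(a,b)\in\beta$ on which all unary twin maps defined on the block of $a$ agree. This is a congruence. Changing one coordinate at a time shows that all twin maps are constant on $\kappa(\beta)$-boxes.

\subsection{Normal forms}

We use Simon's factorization forest theorem~\cite{Simon}. It says that every word over a finite semigroup $S$ has a factorization tree, of height bounded in terms of $|S|$, in which each inner node either has two children or has children whose products all equal the same idempotent.

\begin{proposition}\label{prop:skeleton}
Let $\beta$ be a stable congruence of $\alg C$. On every $\beta$-box, the value of every polynomial is determined by the values of boundedly many variables and boundedly many twin maps.
\end{proposition}
\begin{proof}
Put $N=|C'|+1$ and $\kappa=\kappa(\beta)$.

\emph{Step 1: products in one class.} Let $S$ be a twin class closed under composition, let $e\in S$ be idempotent, and let $u=f_1\cdots f_n$ with $f_i\in S$ and $n\geq2N$. We claim that $u$ is determined by the first $N$ factors, the last $N$ factors, and $eue\in G_e$.

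All elements of $S$ have images of size at least $|e(C)|$. A product of $N$ elements of $S$ has two equal prefixes, so some prefix $f$ satisfies $f=fg=fg^\omega$ with $g\in S$. Its image therefore has size exactly $|e(C)|$. Consequently the image of $u$ is that of the product of the first $N$ factors, and the kernel of $u$ is that of the product of the last $N$ factors. The image of $eue$ also has size $|e(C)|$. Hence $e$ is injective on the image of $u$, and $e(C)$ meets every kernel class of $u$. So $u$ can be recovered from $eue$, as claimed.

\emph{Step 2: arbitrary products.} Let $f_i(\mbf x)=t_i(\cdot,\mbf x)$, where the $t_i$ are polynomials and $\mbf x$ ranges over a box. The twin class of $f_i(\mbf x)$ does not depend on $\mbf x$. Apply Simon's theorem to these classes, and Step 1 to each node with more than $2N$ children. It follows that $f_1(\mbf x)\cdots f_n(\mbf x)$ is determined by boundedly many of its factors and boundedly many twin maps $e\,f_i(\mbf x)\cdots f_j(\mbf x)\,e$.

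\emph{Step 3: trees.} Represent a polynomial $t$ by a tree with basic operations at the inner nodes. We may regard each leaf, including each constant, as a separate variable ranging over a block, since the general case follows by substitution. Each node $v$ then takes its values in a fixed block $D_v$. Call $v$ \emph{live} if, for some assignment to the leaves not below $v$, putting two $\kappa$-related elements of $D_v$ at $v$ can give different values at the root. The parent of a live node is live.

We claim that a path from the root to a leaf contains only boundedly many nodes with a live child off the path. Each inner node of the path acts on the value of the next node as a unary polynomial. If the claim fails, Ramsey's theorem gives $2N+1$ consecutive segments of the path, each containing such a node, whose composite maps lie in one twin class closed under composition. Let $v$ be a live child hanging from the middle segment, and fix the leaves not below $v$. By Step 1, the composite of all the segments depends on the value at $v$ only through a twin map. Then $v$ is not live, a contradiction.

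As the operations have bounded arity, the live nodes consist of boundedly many chains of nodes with exactly one live child, and boundedly many further nodes. Call a node \emph{marginal} if it is not live but is the root or has a live parent. For each marginal $v$ and each $\kappa$-block attained at $v$, fix an assignment to the leaves below $v$ that attains this block. Given $\mbf x$, let $\mbf x^*$ be obtained by using, below each marginal node, the fixed assignment for the block attained at $\mbf x$. Changing one subtree at a time shows that $t(\mbf x)=t(\mbf x^*)$.

Apply Step 2 to each chain. Then $t(\mbf x^*)$ is determined by the live leaves, the values of boundedly many marginal nodes, and boundedly many twin maps whose arguments are values of marginal nodes. These twin maps take the same values at $\mbf x$ and at $\mbf x^*$. The value of a marginal node $v$ at $\mbf x^*$ is determined by the $\kappa$-block of its value at $\mbf x$. That block is determined by applying the boundedly many unary twin maps on $D_v$ to the polynomial computed at $v$, and these composites are again twin maps.
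\end{proof}

\begin{lemma}\label{lem:kappa}
If $\beta$ is stable, then $\kappa(\beta)$ has bounded arity. If $(a,b)\in\beta\setminus\kappa(\beta)$, then for every $n$ some polynomial depends on all its variables on $\{a,b\}^n$.
\end{lemma}
\begin{proof}
The first statement follows from Proposition~\ref{prop:skeleton}. For the second, take a unary twin map $\lambda$ into some $G_e$ with $\lambda(a)=e\neq\lambda(b)$, and a point $u\in e(C)$ moved by $\lambda(b)$. Then use $\lambda(x_1)\cdots\lambda(x_n)(u)$.
\end{proof}

It remains to bound the degree of twin maps. This is where the second derived algebra is needed. Step 3 of the following proof adapts the argument of Almeida, Margolis, Steinberg, and Volkov~\cite{AMSV} on radicals of semigroup algebras.

\begin{proposition}\label{prop:degree}
Let $\beta\subseteq\rho(\alg B)$ be a congruence, and let $G=G_e$ be one of its twin groups. Then $G$ is nilpotent. Moreover, for every prime $p$ dividing $|G|$, every twin map $\lambda$ into $G$, and every $g\in G$, the $\F_p$-valued indicator of the condition ``the $p$-component of $\lambda(\mbf x)$ is $g$'' has bounded degree.
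\end{proposition}
\begin{proof}
Put $\alg C=\alg B'$ and $n=2|G|$. Recall that $\beta'$ is stable in $\alg C$ and that $\beta''$ is stable in $\alg C'$.

\emph{Step 1: nilpotence.} For $g\in G$, the map $\delta_g(u)=u^{n-1}g^{n-1}ug$ is a unary polynomial of $\alg C$, equal on $G$ to the commutator $[u,g]$. The maps $\delta_g$ and $\delta_e$ are twins with respect to $\beta'$, and $\delta_e(G)=\{e\}$. Lemma~\ref{lem:trap}, with $Y=G$ and $Y_0=\{e\}$, gives $\delta_g^\omega(G)=\{e\}$. So $G$ is a finite Engel group, and such groups are nilpotent by Zorn's theorem~\cite{Zorn}.

Let $P$ be the Sylow $p$-subgroup of $G$. For a twin $u\in C$ of $e$, let $\bar u\in P$ be the $p$-component of $eue$. There is a fixed $j\geq1$ with $\bar u=(eue)^j$ for all such $u$.

\emph{Step 2: other primes act trivially.} Let $\varepsilon\in C'$ be idempotent, and let $G_\varepsilon$ be its twin group with respect to $\beta'$. Suppose that $g\in G_\varepsilon$ has order prime to $p$, that $u\in\varepsilon(C)$, and that $\Phi\in C'$ satisfies $\Phi(u)\mathrel{\beta'}e$. We claim that
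\[\overline{\Phi(g(u))}=\overline{\Phi(u)}.\]

The orbit $O$ of $u$ under $g$ lies in one $\beta'$-block. Let $Y$ be the set of all $W\in C'$ with $W(O)\subseteq P$, and let $Y_0$ be the set of those with $W(O)=\{e\}$. The polynomial $W_0\colon v\mapsto(e\Phi(v)e)^j$ belongs to $Y$. For $h,W\in C'$ define
\[\partial_h(W)\colon v\mapsto W(v)^{n-1}\,W(h(v)),\]
where the products are taken in the monoid $B'$. This is a term operation of $\alg C'$ in $h$ and $W$, so $\partial_g$ and $\partial_\varepsilon$ are twins with respect to $\beta''$. Both preserve $Y$ and $Y_0$, and $\partial_\varepsilon(Y)\subseteq Y_0$. By Lemma~\ref{lem:trap}, some iterate of $\partial_g$ sends $W_0$ into $Y_0$.

Suppose that $W\in Y$ and that $\partial_g(W)$ has a constant value $y$ on $O$. Then $W(g^i(u))=W(u)y^i$ for all $i$. Since $y\in P$ and the order of $g$ is prime to $p$, we get $y=e$, so $W$ is constant on $O$. By downward induction, $W_0$ is constant on $O$. This proves the claim.

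\emph{Step 3: linearization.} Let $\theta$ relate $u,v\in C$ if $u\mathrel{\beta'}v$ and $\overline{\Phi(u)}=\overline{\Phi(v)}$ for all $\Phi\in C'$ with $\Phi(u)\mathrel{\beta'}e$. This is a congruence of $\alg C$. Let $V$ be the vector space over $\F_p$ with basis $C/\theta$, and write $[u]$ for the basis vector of $u$. The monoid $C'$ acts on $V$. By Step 2, each $G_\varepsilon$ acts on $\varepsilon V$ as a $p$-group.

We show that twins in $C'$ act equally on every composition factor $Z$ of $V$. Choose an idempotent $\varepsilon$ of least rank with $\varepsilon Z\neq0$. Then $\varepsilon Z$ is a simple module over $\varepsilon C'\varepsilon$. The non-units of this monoid form an ideal. Every long product of them factors through an idempotent of smaller rank, and hence annihilates $Z$. By simplicity, the non-units annihilate $\varepsilon Z$, and the group of units acts irreducibly. The normal subgroup $G_\varepsilon$ acts as a $p$-group, so it has a nonzero fixed vector. It therefore acts trivially on $\varepsilon Z$.

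Consequently, if $f,g\in C'$ are twins, then $\varepsilon a(f-g)b\varepsilon Z=0$ for all $a,b\in C'$. The spaces $b\varepsilon Z$ span $Z$, and no nonzero vector of $Z$ is annihilated by all $\varepsilon a$. So $(f-g)Z=0$.

Call a linear combination of members of one twin class a \emph{difference} if its coefficients sum to zero. Differences annihilate every composition factor. Hence a product of elements of $\F_pC'$ vanishes on $V$ if at least $\ell=\dim V$ of its factors are differences.

\emph{Step 4: expansion.} The twin map $\lambda$ is the restriction of a polynomial of $\alg C$ to a $\beta$-box. Represent this polynomial by a tree, and extend the operations of $\alg C/\theta$ multilinearly to $V$. Fix a point $\mbf a$ of the box. At each leaf labelled $x_i$, write $[x_i]=[a_i]+([x_i]-[a_i])$. Expanding expresses $[\lambda(\mbf x)]$ as a sum over sets $S$ of leaves, where the summand for $S$ uses $[x_i]-[a_i]$ exactly at the leaves in $S$.

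In this summand, the value of each subtree is a combination of basis vectors from one $\beta'$-block. Its coefficients sum to zero if the subtree meets $S$. Let $r\geq2$ bound the arities of the operations of $\alg C$. If $|S|>r^\ell$, then some path from the root to a leaf has $\ell$ nodes with a side branch meeting $S$. Each of these nodes acts along the path as a difference, so the summand vanishes.

Thus $\mbf x\mapsto[\lambda(\mbf x)]$ has degree at most $r^\ell$. The indicator in the statement is a linear function of $[\lambda(\mbf x)]$, because $\theta$-related elements of $G$ have equal $p$-components.
\end{proof}

\radicalthm*
\begin{proof}
A spike of arity $n$ on a pair in $\beta$ violates the $n$th term condition. So by Lemma~\ref{lem:spike}, a supernilpotent congruence $\beta$ of $\alg B$ is contained in $\rho(\alg B)$. If $\beta\subseteq\rho(\alg B)$, then $\beta$ has low degree by Propositions~\ref{prop:skeleton} and~\ref{prop:degree}.

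Suppose that $\beta$ has low degree. Regard the two sides of the equality in the term condition as functions of $I=\{i<n\mid\mbf z_i=\mbf a_i\}$. They are determined by at most $2c$ functions of degree at most $d$. If $n$ is large, then Lemma~\ref{lem:ramsey} gives a nonempty $I$ at which both sides have the same values as at $\emptyset$. So $\beta$ is supernilpotent.

Thus $\rho(\alg B)$ is the largest supernilpotent congruence. Congruences of bounded arity have low degree, so they lie below it. By Lemma~\ref{lem:kappa}, the largest of them is $\kappa(\rho(\alg B))$. Both congruences are defined in terms of binary polynomials of finite algebras that can be computed from $\alg B$.
\end{proof}

In particular, supernilpotent congruences are stable, so their twin groups are defined.

\section{Reductions}\label{sect:reductions}

We now replace the homomorphisms into $\rel A$ in Theorem~\ref{thm:main} by $\beta$-polymorphisms.

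\begin{lemma}\label{lem:images}
Let $\alg F$ be a subalgebra of $\alg B^\Omega[\beta]$, and let $\beta_F$ be the congruence that relates coordinatewise $\beta$-related tuples. Let $h\colon\alg F\to\alg C$ be a surjective homomorphism, and let $\gamma$ be the congruence generated by $h(\beta_F)$. If $\beta$ is supernilpotent, or of bounded arity, then so is $\gamma$.
\end{lemma}
\begin{proof}
Both properties pass to $\beta_F$, by checking each of the finitely many coordinates. In either case $\beta_F$ has low degree. Let $(a,b)\in\beta_F$. By Lemma~\ref{lem:ramsey}, for large $n$ every $n$-ary polynomial of $\alg F$ repeats its value at $(a,\dots,a)$ at another point of $\{a,b\}^n$. Polynomials of $\alg C$ lift to $\alg F$, so $\alg C$ has no spikes of large arity on $(h(a),h(b))$, and likewise none on $(h(b),h(a))$. Lemma~\ref{lem:spike} gives $\gamma\subseteq\rho(\alg C)$.

If $\beta_F$ has bounded arity, then lifting the polynomials of Lemma~\ref{lem:kappa} shows in the same way that $h(\beta_F)\subseteq\kappa(\gamma)$. Hence $\gamma=\kappa(\gamma)$.
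\end{proof}

A \emph{local template} is a pair $(\rel B,\beta)$, where $\rel B$ is a substructure of $\rel A$ and $\beta$ is a congruence of $\rel B$. A \emph{morphism} $(\rel B,\beta)\to(\rel C,\gamma)$ is a homomorphism that maps $\beta$ into $\gamma$. We consider two classes of local templates: those with a supernilpotent congruence, and those with a congruence of bounded arity. A member of one of these classes is a \emph{core} of that class if every morphism from it to a member of the class has a left inverse morphism.

\begin{lemma}\label{lem:core}
In both classes, every member has a morphism to a core.
\end{lemma}
\begin{proof}
Consider the members to which the given one has a morphism. Choose one that is maximal in the preorder given by morphisms and, subject to this, has the smallest domain. Each of its endomorphisms is surjective, since otherwise the image with the restricted congruence would be a smaller choice. So each endomorphism is a permutation, and its inverse is one of its powers. Given a morphism $g$ to another member, maximality provides a morphism $g'$ back, and $(g'g)^{-1}g'$ is a left inverse of $g$.
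\end{proof}

Call $\rel F$ an \emph{instance over} $(\rel B,\beta)$ if $\alg F$ is a subalgebra of some $\alg B^\Omega[\beta]$ containing the constants, and the inclusion $\rel B\to\rel F$ is a homomorphism. A homomorphism $\rel F\to\rel B$ is a \emph{retraction} if it fixes the constants and sends each tuple into the block of its entries.

\begin{lemma}\label{lem:retract}
Let $\rel F$ be an instance over a core $(\rel B,\beta)$ of either class. Every homomorphism $h\colon\rel F\to\rel A$ can be composed with a map $r\colon h(F)\to B$ so that $rh$ is a retraction.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:images}, the substructure on $h(F)$, with the congruence generated by $h(\beta_F)$, belongs to the same class. The restriction $h|_B$ is a morphism to it. Let $r$ be a left inverse of this morphism. Every tuple is $\beta_F$-related to each of its entries, so $rh$ is a retraction.
\end{proof}

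\begin{proposition}\label{prop:cores}
Condition \textup{(1)} of Theorem~\ref{thm:main} holds for all $\rel B$ and $\beta$ if, and only if, every supernilpotent core $(\rel B,\beta)$ has a $\beta$-polymorphism satisfying \textup{(S)}. The same is true for condition \textup{(2)}, cores of bounded arity, and \textup{(W)}.
\end{proposition}
\begin{proof}
In one direction, apply Lemma~\ref{lem:retract} to $\rel B^4[\beta]$. In the other, take a morphism to a core $(\rel C,\gamma)$. It induces a homomorphism $\rel B^4[\beta]\to\rel C^4[\gamma]$, which we compose with the $\gamma$-polymorphism.
\end{proof}

Let $\rel B_\beta$ be the relational structure on $B$ whose relations are the singletons, the blocks, and the intersections of the relations of $\graph(\rel B)$ with boxes. Its polymorphisms restrict to $\beta$-polymorphisms. Conversely, a $\beta$-polymorphism extends to a polymorphism of $\rel B_\beta$ if we give it one fixed value outside $B^n[\beta]$. This extension preserves (W), as both variables occur in each term. Theorem~\ref{thm:known}(2) therefore gives:
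\begin{equation}\label{eq:relational}
\text{$\rel B_\beta$ has bounded width if, and only if, some $\beta$-polymorphism satisfies (W).}
\end{equation}

\section{Structures of bounded width}

\subsection{Sufficiency}

A pointed strategy can evaluate polynomials as well as elements. Let $H$ be a pointed strategy from $\alg X$ to $\alg B$. A position $\pi$ \emph{evaluates} $P\in X'$ if it is defined on $P(\hat b)$ for all $b\in B$. We then write $\pi(P)$ for the map $b\mapsto\pi(P(\hat b))$. Let $H'$ consist of the maps $\{P_i\mapsto\pi(P_i)\}$, where $\pi\in H$ evaluates the $P_i$ and there are at most $k$ of them, for a prescribed $k$.

\begin{lemma}\label{lem:derived}
If $H$ is large, then $H'$ is a large pointed strategy from $\alg X'$ to $\alg B'$.
\end{lemma}
\begin{proof}
Restriction and extension are inherited from $H$, and the pointwise operations are preserved. The identity map and the constant maps have all their values in $B'$. By induction on terms, so does every $P\in X'$. Similarly, for $f\in B'$ the only value of $\hat f$ is $f$.

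It remains to check composition. Suppose that $\pi$ evaluates $P$, $Q$, and $PQ$, and let $c=\pi(Q(\hat b))$. Then $Q(\hat b)\equiv_{H_\pi}\hat c$. Since $\equiv_{H_\pi}$ is a congruence, it is preserved by the polynomial $P$, however long a term for $P$ may be. Hence $\pi(P(Q(\hat b)))=\pi(P(\hat c))$, which says that $\pi(PQ)=\pi(P)\pi(Q)$.
\end{proof}

The next lemma is modelled on the description of homomorphisms to a semilattice by principal filters~\cite{BDM}.

\begin{lemma}\label{lem:eliminate}
Let $(a,b)$ be unstable in $\alg C$, and let $H$ be a large pointed strategy to $\alg C$. There is a position $\pi$ with $|\pi|\leq|C|$ such that no element has both $a$ and $b$ as values in $H_\pi$.
\end{lemma}
\begin{proof}
Take $e$ and $\eta$ from Lemma~\ref{lem:unstable}, and put $U=e(C)$. Call a tuple $\mbf y=(y_u)_{u\in U}$ of elements of the instance \emph{admissible} if all values of its entries lie in $U$ and $\pi_{\mbf y}=\{y_u\mapsto u\mid u\in U\}$ is a position. For example, $(\hat u)_{u\in U}$ is admissible. Let $Z(\mbf y)$ be the set of elements that do not have the value $b$ in $H_{\pi_{\mbf y}}$. Choose an admissible $\mbf y$ for which $Z(\mbf y)$ is maximal.

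Suppose that $x$ has both values $a$ and $b$ in $H_{\pi_{\mbf y}}$. Put $y'_u=\hat\eta(y_u,x)$. All values of $y'_u$ lie in $U$, and extending $\pi_{\mbf y}\cup\{x\mapsto a\}$ shows that $\mbf y'$ is admissible.

Consider any extension of $\pi_{\mbf y'}$ to $\mbf y$ and $x$, and let $c$ be the value it gives to $x$. The idempotent $\eta(\cdot,c)\in eC'e$ has image $U$, so it equals $e$. Hence $c\neq b$, and each $y_u$ receives the value $u$. It follows that $Z(\mbf y')\supseteq Z(\mbf y)\cup\{x\}$, contradicting maximality.
\end{proof}

\begin{proposition}\label{prop:confine}
Every large strategy to $\rel A$ contains, for some substructure $\rel B$, a large $\rho(\alg B)$-confined strategy to $\rel B$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:basic}, we may assume that the strategy $H$ is pointed, with target $\rel B$. Let $(a,b)\in B^2\setminus\rho(\alg B)$. Apply Lemma~\ref{lem:eliminate} to the strategy $H''$ from $\alg X''$ to $\alg B''$. The resulting position $\pi''$ comes from a position $\pi\in H$ of bounded size. For $x\in X\subseteq X''$, every value of $x$ in $H_\pi$ is a value of $x$ in $H''_{\pi''}$. So no element has both values $a$ and $b$ in $H_\pi$. Replace $H$ by $H_\pi$, which is again pointed, and repeat for each of the remaining pairs.
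\end{proof}

We turn to the linear layer. Say that a ternary operation $m$ is \emph{affine on} a twin group $G$ if $G$ is abelian and
\[m(g_1(b),g_2(b),g_3(b))=g_1g_2^{-1}g_3(b)\]
for all $g_i\in G$ and all $b$.

\begin{lemma}\label{lem:affine}
Let $\gamma$ be a supernilpotent congruence of $\rel C$, and suppose that some $\gamma$-polymorphism satisfies \textup{(S)}. Then there is a ternary $\gamma$-polymorphism $m$ that is affine on every twin group of $(\alg E,\gamma\cap E^2)$, for every subalgebra $\alg E$ of $\alg C$.
\end{lemma}
\begin{proof}
Let $s$ satisfy (S), and let $\lambda(\mbf x)=t(\cdot,\mbf x)$ be a twin map onto a twin group $G_e$ of $(\alg C,\gamma)$. If $g_i=\lambda(\mbf x_i)$ and $b_1,\dots,b_4$ lie in one block, then
\[s(g_1(b_1),\dots,g_4(b_4))=t\bigl(s(b_1,\dots,b_4),\,s(\mbf x_1,\dots,\mbf x_4)\bigr).\]
Taking all $b_i$ equal shows that $G_e$ is closed under the pointwise action of $s$. Taking $b_i=g_i'(b)$ with $g'_i\in G_e$ shows that this action is a group homomorphism $G_e^4\to G_e$.

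Let $G$ be the product of all twin groups of $(\alg C,\gamma)$. All term operations of $(G;s)$ are group homomorphisms, so this algebra is abelian. Take the term $m$ from Theorem~\ref{thm:known}(3). We have $m(x,1,1)=x$ and $m(1,1,z)=z$, and $m(y,y,1)=1$ gives $m(1,y,1)=y^{-1}$. As $m$ is a homomorphism, $G$ is abelian and $m(x,y,z)=xy^{-1}z$. This settles the case $\alg E=\alg C$.

For a subalgebra $\alg E$, let $t(\cdot,\mbf x)$ be a twin map onto a twin group $G_e$ of $\alg E$, with $t(\cdot,\mbf a)=e$. Extend $t$ to a polynomial $\tilde t$ of $\alg C$, and put $\tilde e=\tilde t(\cdot,\mbf a)^\omega$. Then $\tilde e\,\tilde t(\cdot,\mbf x)\,\tilde e\in G_{\tilde e}$ restricts to $t(\cdot,\mbf x)$ on $E$. So every element of $G_e$ is a restriction of an element of $G_{\tilde e}$, and $m$ is affine on $G_e$.
\end{proof}

A strategy is \emph{closed under} $m$ if it contains $m(\pi_1,\pi_2,\pi_3)$ whenever $\pi_1,\pi_2,\pi_3$ are positions with the same domain. The next proof attaches to each position a coset of possible global values, as in Mar\'oti's ``Maltsev on top'' algorithm~\cite{Maroti}. Here the cosets are obtained from the strategy itself.

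\begin{lemma}\label{lem:linear}
Let $m$, $\alg E$, and $\alpha=\gamma\cap E^2$ be as in Lemma~\ref{lem:affine}, and let $\lambda\colon D\to G$ be a unary twin map of $(\alg E,\alpha)$. Let $H$ be a large, pointed, $\alpha$-confined strategy to $\rel E$ that is closed under $m$. Then $H$ contains a large strategy, closed under $m$, in which any two values $a,b\in D$ of the same element satisfy $\lambda(a)=\lambda(b)$.
\end{lemma}
\begin{proof}
Write $G=G_e$ additively, and let $\lambda(x)=t(\cdot,x)$. Let $Z$ be the set of elements of the instance whose values lie in $D$. For $Y\subseteq Z$, let $\Sigma_Y\in X'$ be the composite of $\hat e$ and the polynomials $\hat t(\cdot,z)$, $z\in Y$, in some order. By Lemma~\ref{lem:derived}, all composites of these polynomials have their values in $G$. Modulo the congruence $\equiv_{H'}$, they therefore form a commutative monoid with identity $\hat e$. Hence $\Sigma_{Y\cup Y'}\equiv_{H'}\Sigma_Y\Sigma_{Y'}$ for disjoint $Y$ and $Y'$.

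A character $\chi\colon G^Z\to\mathbb Q/\Z$ is a family $(\chi_z)_{z\in Z}$ of characters of $G$. For a character $\psi$ of $G$, put $Z_\psi=\{z\mid\chi_z=\psi\}$. If a position $\pi$ evaluates the boundedly many polynomials $\Sigma_{Z_\psi}$, define
\[\pi(\chi)=\sum_\psi\psi\bigl(\pi(\Sigma_{Z_\psi})\bigr).\]
Extending $\pi$ to the common refinement of two such partitions of $Z$ shows that $\pi(\chi+\chi')=\pi(\chi)+\pi(\chi')$ whenever all three are defined. Since $m$ is affine on $G$, we also have
\begin{equation}\label{eq:m}
m(\pi_1,\pi_2,\pi_3)(\chi)=\pi_1(\chi)-\pi_2(\chi)+\pi_3(\chi).
\end{equation}

Let $k$ be the required size of the new strategy. For a position $\pi$ with $|\pi|\leq k$, say that $\pi$ \emph{forces} $\chi=v$ if every extension of $\pi$ that evaluates $\chi$ gives it the value $v$. The forced equations form the graph of a homomorphism on a subgroup of the character group. Let $L_\pi\subseteq G^Z$ be the set of their solutions. By duality for finite abelian groups, $L_\pi$ is a nonempty coset, and $\chi$ has the constant value $v$ on $L_\pi$ exactly when $\pi$ forces $\chi=v$. Extending $\pi$ can only shrink $L_\pi$.

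If $m(\pi_1,\pi_2,\pi_3)$ forces $\chi=v$, then~\eqref{eq:m}, applied to arbitrary extensions of the $\pi_i$, shows that each $\pi_i$ forces some equation $\chi=v_i$, with $v_1-v_2+v_3=v$. Thus
\begin{equation}\label{eq:L}
L_{\pi_1}-L_{\pi_2}+L_{\pi_3}\subseteq L_{m(\pi_1,\pi_2,\pi_3)}.
\end{equation}
Let $|\pi|<k$, let $x$ be a further element, and let $L$ be the union of the sets $L_\sigma$ over the extensions $\sigma$ of $\pi$ to $x$. By~\eqref{eq:L} and the idempotence of $m$, the set $L\subseteq L_\pi$ is a coset. If $\chi$ has the constant value $v$ on $L$, then every such $\sigma$ forces $\chi=v$, and hence so does $\pi$. By duality, $L=L_\pi$.

Now choose $\xi\in L_\emptyset$. We have shown that $\{\pi\mid|\pi|\leq k,\ \xi\in L_\pi\}$ is a $k$-strategy, and by~\eqref{eq:L} it is closed under $m$. A position defined on $z\in Z$ forces each character supported on $z$ to take its value at $\lambda(\pi(z))$. So $\lambda(\pi(z))=\xi_z$ throughout the new strategy.
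\end{proof}

\begin{proposition}\label{prop:sufficient}
If the conditions of Theorem~\ref{thm:main} hold, then $\rel A$ has bounded width.
\end{proposition}
\begin{proof}
Take a large strategy from $\rel X$ to $\rel A$. Apply Proposition~\ref{prop:confine}, and compose all positions with a morphism to a supernilpotent core $(\rel C,\gamma)$. This gives a large $\gamma$-confined strategy to $\rel C$. By Proposition~\ref{prop:cores}, Lemma~\ref{lem:affine} provides a $\gamma$-polymorphism $m$.

Add all maps $t(\pi_1,\dots,\pi_n)$, where $t$ is a term in $m$ and the $\pi_i$ are positions with a common domain. Since $t$ is a $\gamma$-polymorphism, the result is a $\gamma$-confined strategy, and it is closed under $m$. Lemma~\ref{lem:basic}(2) turns it into a pointed strategy to a substructure $\rel E$ of $\rel C$. It remains closed under $m$, because $m$ is idempotent.

Put $\alpha=\gamma\cap E^2$, and apply Lemma~\ref{lem:linear} to each of the boundedly many unary twin maps in turn. We obtain a large $\kappa(\alpha)$-confined strategy. By Lemma~\ref{lem:kappa}, $\kappa(\alpha)$ has bounded arity. Composing with one more morphism, we get a large $\beta$-confined strategy to a core $(\rel B,\beta)$ of bounded arity.

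Turn $\graph(\rel X)$ into an instance of $\csp(\rel B_\beta)$ by restricting each constraint to the box that contains the values of its entries. Our strategy is a strategy for this instance. By Proposition~\ref{prop:cores} and~\eqref{eq:relational}, $\rel B_\beta$ has bounded width. So the instance has a solution, which is a homomorphism $\rel X\to\rel B$. There are only finitely many local templates, so the number of pebbles needed at the start depends only on $\rel A$.
\end{proof}

\subsection{Necessity}

Both lower bounds use algebras generated by functions with values in one block, a variant of free algebras also employed in~\cite{BM}. Lemmas~\ref{lem:basic}(1) and~\ref{lem:retract} immediately give the following.

\begin{lemma}\label{lem:transfer}
If $\rel A$ has bounded width, then there is a $K$ with the following property. Whenever $\rel F$ is an instance over a core $(\rel B,\beta)$ and $H$ is a $K$-strategy from $\rel F$ to $\rel B$, there is a retraction $\rel F\to\rel B$ that is constant on the classes of $\equiv_H$.
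\end{lemma}

\begin{proposition}\label{prop:W}
If $\rel A$ has bounded width, then every core $(\rel B,\beta)$ of bounded arity has a $\beta$-polymorphism satisfying \textup{(W)}.
\end{proposition}
\begin{proof}
By~\eqref{eq:relational}, it suffices to solve every instance of $\csp(\rel B_\beta)$ that has a large strategy $H_0$. Discard the variables that occur in no constraint. Every remaining variable $y$ has its values in one block $D_y$. Let $\Omega=\prod_yD_y$, and let $\alg F\leq\alg B^\Omega[\beta]$ be generated by the constants and the coordinate projections $\bar y$. Put into each relation of $\rel F$ the corresponding tuples of constants from $\rel B$, and the tuples $(\bar y_1,\dots,\bar y_r)$ for which the instance has a constraint coming from that relation.

Every $u\in F$ depends on boundedly many coordinates. Let $H$ consist of the maps $\{u_i\mapsto u_i(x)\}$ on at most $K$ elements, where $x\in\Omega$ restricts to a position of $H_0$ on the coordinates on which the $u_i$ depend. This family inherits restriction and extension from $H_0$. Evaluation at $x$ preserves the operations. The relations are preserved because a position of $H_0$ can be extended to the scope of any constraint. For the same reason, $f(\bar y_1,\dots,\bar y_r)\equiv_H\bar y$ for each constraint coming from the graph of an operation $f$, and $\bar y\equiv_Hb$ for each constraint $y\in\{b\}$.

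If $h$ is the retraction from Lemma~\ref{lem:transfer}, then $y\mapsto h(\bar y)$ is a solution.
\end{proof}

For supernilpotent cores we need an unsatisfiable instance that appears satisfiable when it is probed by functions of low degree. For a single prime, this is the degree lower bound for Tseitin formulas of Buss, Grigoriev, Impagliazzo, and Pitassi~\cite{BGIP}; see Part and Tzameret~\cite{PT} for its use against resolution over linear equations. The following lemma lets us combine several primes.

Fix a finite set $\Sigma$, a finite set $\Pi$ of primes, and for each $p\in\Pi$ a finite field $\K_p$ of characteristic $p$. A subset of $\Sigma^V$ is a \emph{$(p,d)$-set} if it is the union of the supports of a family of functions $\Sigma^V\to\K_p$ of degree at most $d$. The family can be assumed to be a vector space.

\begin{lemma}\label{lem:intersection}
For all $(d_p)_{p\in\Pi}$ there is a $w$, independent of $V$, with the following property. If $(p,d_p)$-sets $T_p\subseteq\Sigma^V$ have empty intersection, then their projections to some $W\subseteq V$ with $|W|\leq w$ have empty intersection.
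\end{lemma}
\begin{proof}
We use induction on $\sum_pd_p$. If some $d_p$ is $-1$, take $W=\emptyset$. Otherwise let $d=\max_pd_p$, and take $N$ from Lemma~\ref{lem:ramsey} for the fields $\K_p$ and $m=\prod_pp^d$.

Suppose first that every $T_p$ projects onto $\Sigma^W$ whenever $|W|\leq2Nd$. We show that the sets have a common point. Let $x$ belong to $T_{p'}$ for all $p'$ in some $\Pi_0\subseteq\Pi$, but not to $T_p$.

There are $2N$ points of $T_p$ that differ from $x$ on pairwise disjoint sets of size at most $d$. To find the next one, take $y\in T_p$ that agrees with $x$ on the sets used so far, and a member $f$ of the family with $f(y)\neq0$. On the cube of points between $x$ and $y$, the function $f$ is nonzero and has degree at most $d$. So it is nonzero at a point that differs from $x$ in at most $d$ coordinates.

A random member of the family is nonzero at each of these points with probability at least $1/2$. Hence some member $f_p$ is nonzero at $N$ of them. For $I\subseteq[N]$, let $x_I$ be obtained from $x$ by making the corresponding changes simultaneously. For $p'\in\Pi_0$, choose $f_{p'}$ in the family of $T_{p'}$ with $f_{p'}(x)\neq0$. Apply Lemma~\ref{lem:ramsey} to the values of all these functions at $x_I$. Choose $I\subseteq J$ with $|I|\equiv1\pmod{p^d}$ and $|I|\equiv0\pmod{p'^d}$ for all $p'\in\Pi_0$. Then $x_I$ lies in $T_p$ and in all these $T_{p'}$. Repeating this yields a common point.

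So if the intersection is empty, then the projection of some $T_p$ misses some $\tau\in\Sigma^{W_1}$ with $|W_1|\leq2Nd$. Every $f$ in the family of $T_p$ satisfies $f(\tau,\cdot)=0$. For any $\tau'\in\Sigma^{W_1}$, the function $f(\tau',\cdot)=f(\tau',\cdot)-f(\tau,\cdot)$ has degree at most $d_p-1$, since the summands not involving $W_1$ cancel. Apply the induction hypothesis to the sections of all the sets at $\tau'$, obtaining $W_{\tau'}$. Then $W=W_1\cup\bigcup_{\tau'}W_{\tau'}$ is as required.
\end{proof}

Let $q\notin\Pi$ be a prime. Consider the $n\times n$ grid on the torus, with vertex set $V$ and a set $E$ of oriented edges, and put $\Omega=\Z_q^E$. The \emph{equation} of a face says that the signed sum of $x\in\Omega$ around it is $1$ if it is one distinguished face, and $0$ otherwise. Adding up all the equations shows that they have no common solution. A \emph{query} is a function $\Omega\to\F_p$ of degree at most $d$, with $p\in\Pi$.

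\begin{proposition}\label{prop:game}
Fix a nonempty $\Pi$, as well as $q$, $d$, and $k$. For large $n$ there is a nonempty family $\mathcal G$ of assignments of answers to at most $k$ queries, closed under restrictions, such that:
\begin{enumerate}
\item every member with fewer than $k$ queries extends in $\mathcal G$ to any further query;
\item for every member and every face, some $x\in\Omega$ gives these answers and satisfies the equation of that face.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\K_p$ be a finite field of characteristic $p$ containing a primitive $q$th root of unity $\zeta_p$. Put $p_0=\max\Pi$ and $\Delta=kdp_0$. Take $w$ from Lemma~\ref{lem:intersection} for $\Sigma=\Z_q$ and degrees $2\Delta+4$. Take $N$ from Lemma~\ref{lem:ramsey} for the fields $\K_p$, degree $\Delta$, and $m=qp_0^\Delta$. Choose $r\geq w+4$, independently of $n$, so that for any $w$ vertices at most $r$ edges have an endpoint within distance $N$ of them. Finally, put $R=\Delta+(p_0+1)r$, and let $n>10R$.

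\emph{Step 1: local solutions.} For $h\in\Z_q^V$, let $\nabla h\in\Omega$ have the value $h(v)-h(u)$ on an edge $uv$. Adding $\nabla h$ does not affect any equation. Let $Y\subseteq E$ with $|Y|<n/2$. Some row of faces, and some column of faces, contains no edge of $Y$. Call the faces in such rows and columns \emph{free}. For a free face $\phi$, let $\Sol(Y)$ be the set of restrictions to $Y$ of the points that satisfy all equations except that of $\phi$.

Changing one edge moves the violated equation to an adjacent face. So $\Sol(Y)$ is nonempty. It does not depend on $\phi$, because the free faces are connected across edges outside $Y$. Two points violating only $\phi$ differ by a cocycle. The cocycles on the torus are spanned by the $\nabla h$ and two further ones, which can be supported inside a free row and a free column. Hence $\Sol(Y)$ is a single coset of $\{\nabla h|_Y\mid h\in\Z_q^V\}$. For $Y_0\subseteq Y$, restriction maps $\Sol(Y)$ onto $\Sol(Y_0)$, with fibres of equal size. If $Y$ contains the four edges of a face, then all members of $\Sol(Y)$ satisfy its equation.

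\emph{Step 2: null functions.} Fix $p\in\Pi$. The characters $\chi_a(x)=\zeta_p^{a\cdot x}$, for $a\in\Z_q^E$, form a basis of the functions $\Omega\to\K_p$. Those whose support size $|a|$ is at most $j$ span the functions of degree at most $j$. For $|a|<n/2$, let $\E\chi_a$ be the average of $\chi_a$ over the local solutions on the support of $a$. This is defined since their number is a power of $q$. Extend $\E$ linearly. If $|Y|<n/2$ and $P$ depends only on $x|_Y$, then $\E P$ is the average of $P$ over $\Sol(Y)$.

Write $P^h(x)=P(x+\nabla h)$. Then $\E P^h=\E P$. Call $a$ a \emph{cycle} if $a\cdot\nabla h=0$ for all $h$. If $a$ is not a cycle, then $\E\chi_a=0$. If $a$ is a cycle, then $\chi_a$ is constant on local solutions, so $\E(\chi_aP)=\E\chi_a\cdot\E P$ whenever $|a|+\deg P<n/2$.

Call a function $P$ of degree at most $R$ \emph{null} if $\E(PQ)=0$ for all $Q$ of degree at most $R$. For null $P$, we even have $\E(P\chi_b)=0$ whenever $|b|\leq2R$. This is clear unless $a+b$ is a cycle for some $\chi_a$ occurring in $P$, and in that case
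\[\E(P\chi_b)=\E\chi_{a+b}\cdot\E(P\chi_{-a})=0.\]
So the null functions form a vector space, invariant under $P\mapsto P^h$. Moreover, if $P$ is null and both $Q$ and $PQ$ have degree at most $R$, then $PQ$ is null. For an assignment $\sigma$ on $Y$ with $|Y|\leq R$, its indicator $1_\sigma$ is null exactly when $\sigma\notin\Sol(Y)$.

Given answers $\pi$ to at most $k$ queries, let $P_p\colon\Omega\to\F_p$ be the indicator of the points that give these answers to the queries modulo $p$. It has degree at most $kd(p-1)\leq\Delta$. Call $\pi$ \emph{feasible on $Y$} if there is one assignment $\sigma$ on $Y$ such that none of the functions $P_p1_\sigma$ is null. Such a $\sigma$ lies in $\Sol(Y)$. Feasibility is preserved when $Y$ or $\pi$ is restricted. Let $\mathcal G$ consist of those $\pi$ that are feasible on all sets of at most $r$ edges. It contains the empty assignment and is closed under restrictions.

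\emph{Step 3: every $\pi\in\mathcal G$ is feasible on all $Y$ with $|Y|\leq p_0r$.} Fix $\sigma_0\in\Sol(Y)$, and let $T_p$ be the set of all $h\in\Z_q^V$ for which $P_p1_{\sigma_0+\nabla h|_Y}$ is not null. Equivalently, $T_p$ is the union of the supports of the functions
\[h\mapsto\E(P_p^h\,1_{\sigma_0}\,Q),\qquad\deg Q\leq R.\]
These have degree at most $\Delta$ as functions of $\nabla h$, and hence at most $2\Delta$ as functions of $h$. We must show that the $T_p$ intersect. If they do not, then their projections to some $W\subseteq V$ with $|W|\leq w$ do not intersect either.

Let $Y_0$ be the set of edges with an endpoint within distance $N$ of $W$, and let $\sigma_1$ witness feasibility on $Y_0$. The function $1_{\sigma_1}$ is the sum of the indicators of the extensions of $\sigma_1$ to $Y\cup Y_0$. So for each $p$, some extension $\sigma_p\in\Sol(Y\cup Y_0)$ makes $P_p1_{\sigma_p}$ non-null. Fix an extension $\tilde\sigma_0\in\Sol(Y\cup Y_0)$ of $\sigma_0$, and write $\sigma_p=\tilde\sigma_0+\nabla h_p$ on $Y\cup Y_0$. Then $h_p\in T_p$, and $\nabla h_p|_{Y_0}$ does not depend on $p$. So on each connected component of $Y_0$, the functions $h_p$ differ by constants.

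We now remove these constants. Let $Z$ be the vertex set of a component, let $c\in\Z_q$, and let $h\in T_p$. For $j\in[N]$, let $Z_j$ be the set of vertices at distance less than $j$ from $W\cap Z$. These sets contain $W\cap Z$ and avoid $W\setminus Z$, and the functions $\nabla1_{Z_j}$ have pairwise disjoint supports. Put $h_I=h+c\sum_{j\in I}1_{Z_j}$. One of the functions defining $T_p$ is nonzero at $h$, and its value at $h_I$ has degree at most $\Delta$ in $I$. By Lemma~\ref{lem:ramsey}, there is an $I$ with $|I|\equiv1\pmod q$ and $|I|\equiv0\pmod{p^\Delta}$ for which $h_I\in T_p$. This $h_I$ equals $h+c$ on $W\cap Z$ and equals $h$ on $W\setminus Z$.

Doing this for all components, we make all $h_p$ agree on $W$ while keeping $h_p\in T_p$. This contradicts the choice of $W$.

\emph{Step 4: the two properties.} Let $\pi\in\mathcal G$ have fewer than $k$ queries, and consider a further query modulo $p$. Suppose that each answer $c\in\F_p$ gives an assignment that is not feasible on some $Y_c$ with $|Y_c|\leq r$. By Step 3, some $\sigma$ witnesses that $\pi$ is feasible on $\bigcup_cY_c$. The function $P_p$ is the sum of the indicators corresponding to the $p$ answers. So for some $c$, the same $\sigma$ witnesses feasibility of the extended assignment, a contradiction. This proves (1).

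For (2), let $T_p\subseteq\Omega$ now be the set of points that satisfy the given equation and $P_p=1$. It is a $(p,\Delta+4)$-set. If these sets do not intersect, then neither do their projections to some set $Y$ of at most $w+4$ edges that includes the edges of the face. But an assignment witnessing feasibility on $Y$ satisfies the equation and belongs to all these projections.
\end{proof}

\begin{proposition}\label{prop:S}
If $\rel A$ has bounded width, then every supernilpotent core $(\rel B,\beta)$ has a $\beta$-polymorphism satisfying \textup{(S)}.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:radical}, $\beta$ has low degree, say with parameters $c$, $d$, and a nonempty $\Pi$. Take a prime $q\notin\Pi$, and take $K$ from Lemma~\ref{lem:transfer}. Let $\Omega$ and $\mathcal G$ be given by Proposition~\ref{prop:game} for $cK$ queries of degree at most $4d$.

Call $u\in B^\Omega[\beta]$ \emph{local} at a face $\phi$ if $u(x)$ depends only on the four edges of $\phi$. Let $\alg F$ be generated by all local functions. Put $(u_1,\dots,u_r)$ into a relation $R^{\rel F}$ if the $u_i$ are local at a common face and $(u_1(x),\dots,u_r(x))\in R^{\rel B}$ for all $x$ satisfying its equation. Then $\rel F$ is an instance over $(\rel B,\beta)$.

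Every $u\in F$ is a polynomial of $\alg B$ applied to local functions. So $u(x)$ is determined by a set $Q(u)$ of at most $c$ queries. Let $H$ consist of the maps $\{u_i\mapsto u_i(x)\}$ on at most $K$ elements, where the answers of $x$ to $\bigcup_iQ(u_i)$ form a member of $\mathcal G$. By Proposition~\ref{prop:game}, $H$ has the restriction and extension properties, and the point $x$ representing a position can be chosen to satisfy the equation of any given face. It follows that $H$ is a $K$-strategy. It also follows that $u\equiv_Hu'$ whenever $u$ and $u'$ are local at a face and agree on the solutions of its equation.

Let $h$ be the retraction from Lemma~\ref{lem:transfer}, and let $S_\phi\subseteq\Z_q^4$ be the solution set of the equation of $\phi$. For $\mbf b\in B^{S_\phi}[\beta]$, define $f_\phi(\mbf b)=h(u)$, where $u$ is any function local at $\phi$ that extends $\mbf b$. This is well defined, and $f_\phi$ is a $\beta$-polymorphism. For an edge $e$ and $\mbf b\in B^{\Z_q}[\beta]$, let $f_e(\mbf b)$ be the image under $h$ of the function $x\mapsto b_{x(e)}$. Whenever $e$ is an edge of $\phi$, we have
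\[f_e\bigl((b_a)_{a\in\Z_q}\bigr)=f_\phi\bigl((b_{\sigma(e)})_{\sigma\in S_\phi}\bigr).\]
Projections satisfying these identities would select a common solution of all the equations, and there is none. Now apply Theorem~\ref{thm:known}(1) to the action of the $\beta$-polymorphisms on the product of all blocks.
\end{proof}

\mainthm*
\begin{proof}
Sufficiency is Proposition~\ref{prop:sufficient}. Necessity follows from Propositions~\ref{prop:cores}, \ref{prop:W}, and~\ref{prop:S}. By Theorem~\ref{thm:radical}, one can list the relevant congruences of all substructures and then search for the homomorphisms $s$ and $w$.
\end{proof}

\subsection{Consequences and examples}

\inherentthm*
\begin{proof}
Supernilpotent congruences of finite algebras are solvable~\cite{KS}, so a nontrivial one contains a nontrivial abelian congruence. Suppose that no subalgebra of $\alg A$ has a nontrivial abelian congruence. Then, in any expansion, the conditions of Theorem~\ref{thm:main} concern only equality congruences. For these, the first projection satisfies (S) and (W).

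Conversely, let $a\neq b$ be related by an abelian congruence of a subalgebra. Expand $\alg A$ by the relation $\{(a,a,b),(a,b,a),(b,a,a)\}$. A homomorphism $s$ as in condition (1) would restrict to a polymorphism of this relation on $\{a,b\}$. All such polymorphisms are projections, and no projection satisfies (S).
\end{proof}

\begin{theorem}\label{thm:boolean}
Let $\rel A$ be a structure with domain $\{0,1\}$.
\begin{enumerate}
\item If some operation is not an affine function over $\Z_2$, then $\rel A$ has bounded width.
\item If all operations are affine and one is not essentially unary, then $\rel A$ has bounded width if, and only if, $\graph(\rel A)$ is preserved by a constant operation or by $x+y+z$.
\item If all operations are essentially unary, then $\rel A$ has bounded width if, and only if, $\graph(\rel A)$ does.
\end{enumerate}
\end{theorem}
\begin{proof}
Only the full congruence of $\rel A$ itself matters. In case (1), some binary polynomial takes one of its values exactly once. So $\alg A$ is not abelian, and Theorem~\ref{thm:inherent} applies.

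In case (2), the full congruence is abelian but does not have bounded arity. So bounded width is equivalent to the existence of a polymorphism of $\graph(\rel A)$ satisfying (S). By the classification of Boolean clones, this means preservation by a constant, $\wedge$, $\vee$, majority, or $x+y+z$. The graph of an affine function with at least two essential variables is not preserved by $\wedge$, $\vee$, or majority.

In case (3), the full congruence has bounded arity. If $\rel A$ has bounded width, then $\graph(\rel A)$ has a polymorphism satisfying (W), and so it has bounded width by Theorem~\ref{thm:main} applied to $\graph(\rel A)$, whose condition (1) then follows from Theorem~\ref{thm:known}(1) on passing to a core. The converse holds for every structure.
\end{proof}

\begin{example}
Take a group of order $6$ with all constants. Expand it by the ternary relation saying that exactly one argument lies outside the subgroup of order $3$. For both groups, the CSP is in P by~\cite{BDM}, while the CSP of the graph is NP-complete.

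For $\Z_6$, the full congruence is abelian. A homomorphism as in condition (1) would induce a polymorphism of the 1-in-3 relation on $\Z_2$ satisfying (S). So this structure does not have bounded width.

For $S_3$, the full congruence is not supernilpotent. Otherwise the left translations would lie in a twin group, which is nilpotent by Proposition~\ref{prop:degree}. The only other nontrivial congruence $\beta$ is given by the cosets of $A_3$, and it does not have bounded arity. The operation $xy^{-1}z$ is a $\beta$-polymorphism, so Theorem~\ref{thm:known}(1) provides one satisfying (S). Hence this structure has bounded width.
\end{example}

\section{Relational width}

To show that a structure with relations and graphs of operations of arity at most $4$ has neither width $(k,l)$ nor relational width $(k,l)$ in the sense of~\cite{BDM}, it suffices to do the following for $l\geq4$. We give an unsatisfiable instance $\rel X$ and nonempty sets $P_K$ of maps on the subsets $K\subseteq X$ with $|K|\leq k$. We require that, whenever $K\subseteq L$ and $|L|\leq l$, each member of $P_K$ extends to a partial homomorphism on $L$ whose restriction to every $K'\subseteq L$ with $|K'|\leq k$ lies in $P_{K'}$.

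\hierarchythm*
\begin{proof}
Let $A=\{0,1,\dots,k+1\}$, with $x\wedge x=x$ and $x\wedge y=0$ for $x\neq y$. Add the unary relations $Z=\{0\}$ and $U=A\setminus\{0\}$. Add also the 4-ary relation $R$ that contains all tuples except those of the form $(0,i,0,j)$ with $i,j\neq0$. A nontrivial congruence of a semilattice contains a pair $a<b$, on which $\wedge$ violates the term condition. So $\rel A$ has bounded width by Theorem~\ref{thm:inherent}.

Given $l$, put $n=(l+1)(k+1)$. Let $\alg X$ be the semilattice formed by $k+1$ chains
\[(i,0)<(i,1)<\dots<(i,n),\qquad 1\leq i\leq k+1,\]
whose least elements are identified to a single element $0$. Put $0$ into $Z$, and put all $(i,n)$ into $U$. Put $((i,t-1),(i,t),(j,t'-1),(j,t'))$ into $R$ whenever $i\neq j$ and $t\equiv t'\pmod k$.

A homomorphism to $\rel A$ would have, in each chain $i$, a step from the value $0$ at $(i,t_i-1)$ to a nonzero value at $(i,t_i)$. Two of the $k+1$ numbers $t_i$ would be congruent modulo $k$, which violates $R$. So $\rel X$ is unsatisfiable.

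For thresholds $\mbf t\in[n]^{k+1}$, let $h_{\mbf t}$ send $(i,t)$ to $i$ if $t\geq t_i$, and to $0$ otherwise. This map preserves $\wedge$, $Z$, and $U$. Say that a set \emph{meets} a chain if it contains a nonzero element of it. Let $P_K$ consist of the restrictions to $K$ of those $h_{\mbf t}$ whose thresholds on the chains met by $K$ are pairwise incongruent modulo $k$. This set is nonempty when $|K|\leq k$.

Let $f\in P_K$, and let $K\subseteq L$ with $|L|\leq l$. Keep the thresholds of $f$ on the chains met by $K$. On each other chain $i$, choose an interval of $k+1$ consecutive numbers $t\in[n]$ with $(i,t)\notin L$, and place the threshold in this interval. The resulting map $g$ on $L$ extends $f$ and does not depend on where in the intervals the thresholds are placed.

A tuple of $R^{\rel X}$ inside $L$ can be violated only if both of its threshold elements lie in $L$. Both chains are then met by $K$, so their thresholds are incongruent. Thus $g$ is a partial homomorphism. Finally, a set $K'\subseteq L$ with $|K'|\leq k$ meets at most $k$ chains. Each chosen interval contains all residues modulo $k$, so the thresholds on these chains can be made pairwise incongruent. Hence $g|_{K'}\in P_{K'}$.
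\end{proof}

\section{Open problems}

Our decision procedure constructs the second derived algebra, which can be very large. What is the complexity of deciding supernilpotence, and of deciding bounded width, for a structure given by its tables?

Theorem~\ref{thm:hierarchy} shows that the number of pebbles needed can grow linearly with the size of the domain, even in a fixed signature. The upper bound from our proof is far larger. What is the true rate of growth?

Finally, the lower bounds in this paper concern existential pebble games. The hard instances of Proposition~\ref{prop:S} have distinguished generators, which a logic with negation may be able to exploit. For which finite structures is the CSP definable in fixed-point logic, with or without counting?

\end{document}
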